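\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{context}[thm]{Context}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\eps}{\epsilon}
\newcommand{\MHod}{M\mathrm{Hodge}^{ss}_{C_B}}
\newcommand{\MHig}{M\mathrm{Higgs}^{ss}_{C_B}}
\newcommand{\MdR}{M\mathrm{de\,Rham}^{ss}_{C_B}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\tr}{tr}

\title{\textbf{Smoothness and integrality of the logarithmic\\
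Hodge moduli space via Serre duality}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of de Cataldo and Fernandez Herrero:
for a family of curves over any Noetherian base, the moduli space of
semistable logarithmic $t$-connections of coprime rank and degree is
smooth over the affine line, and its nonempty fibers are geometrically
integral. Both properties follow from one application of Serre duality,
combined in the second case with an eigenvector argument at a generic
point. The proof uses no Hitchin morphism, spectral curves, semistable
reduction or stratification. For the semistable stack, it works in every
rank and degree.
\end{abstract}

{\footnotesize 2020 Mathematics Subject Classification: 14D20 (primary),
14D23, 14H60 (secondary)}

\tableofcontents

\section{Introduction}

Let $C$ be a smooth projective curve. Higgs fields and connections on $C$
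are the cases $t=0$ and $t=1$ of the $t$-connections of Deligne and
Simpson. Their moduli spaces are therefore two members of a family over
the affine line, the Hodge moduli space. De Cataldo and Fernandez Herrero
\cite{dCFH} proved that, in the presence of poles and for coprime rank
and degree, this family is smooth with geometrically integral fibers in
any characteristic. They used this to compare the cohomology rings of the
fibers. The purpose of this paper is to give a simpler proof of their
smoothness and integrality theorem.

We first review the earlier arguments. In \cite{dCFH}, smoothness is
proved by constructing an obstruction module that commutes with base
change, and by degenerating a connection to a Higgs bundle with Langer's
semistable reduction theorem \cite{Lan14}. The extension to reductive
groups and nonreduced divisors in \cite{FHZ} also uses semistable
reduction. The integrality proof in \cite{dCFH} starts with the Higgs
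moduli space. It needs the Chaudouard--Laumon theorem on the dimension of
all Hitchin fibers \cite{CL}, the spectral correspondence \cite{BNR}, and
a case-by-case study of the generic spectral curve. Semistable reduction
then carries the result over to $t\neq0$. Other proofs of irreducibility
are available in related settings. Over $\mathbb{C}$ and in genus at
least two, \cite{BGL} shows that a general twisted Higgs bundle has
stable underlying bundle, by Morse theory and the Hitchin--Kobayashi
correspondence, and \cite{AO} passes from Higgs bundles to connections
using semiprojectivity. For parabolic and framed connections, see
\cite{Ina,BIKS}, and also \cite{Soi}, which rests on dimension estimates
for the ``very good'' property of Beilinson and Drinfeld \cite{BD}.
Twisted Higgs bundles on $\mathbb{P}^1$ are treated through splitting
types in \cite{P1}.

Our setting is a smooth proper family $C\to B$ of geometrically integral
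curves over a Noetherian scheme, with a relative effective Cartier
divisor $D$ whose fibers are nonempty. The logarithmic case is the one
where these fibers are reduced, but we never use this condition. We fix
a rank $n>0$ and a degree $d$. On a fiber of genus $g$, we set
\[
\ell:=2g-2+\deg D .
\]

\begin{thm}[{\cite[Thm.~1.1]{dCFH}}]\label{thm:main}
Let $n$ and $d$ be coprime. Then $\tau_B:\MHod\to\bA^1_B$ is smooth, and
so are the morphisms from $\MHig$, $\MdR$ and $\MHod$ to $B$. Over the
points where $n>1$ and $\ell\leq0$, the fibers of these four morphisms
are empty. All other fibers are nonempty and geometrically integral.
Their dimension is $n^2\ell+1$ for the first three morphisms, and
$n^2\ell+2$ for the last one.
\end{thm}

The inequality $\ell\leq 0$ means that $g=0$ and $\deg D\leq2$. The empty
case is noted in \cite[\S5.4]{dCFH}, where the assertion on the fibers is
understood to hold vacuously. We deduce Theorem \ref{thm:main} from the
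following statement about the stack $\cM$ of semistable $t$-connections.

\begin{thm}\label{thm:stack}
For any $n$ and $d$, the morphism $\cM\to\bA^1_B$ is smooth. A geometric
fiber is empty if $\ell\leq0$ and $n\nmid d$. Otherwise it is nonempty
and irreducible of dimension $n^2\ell$.
\end{thm}

The proof revolves around the space $N=H^0(\mathcal{E}nd(\cF)(-D))$
attached to a semistable $t$-connection $(\cF,\nabla)$. Semistability
makes the map $u\mapsto[\nabla,u]$ injective on $N$, and the Serre dual
of this statement is smoothness. At a generic point of a fiber, the same
duality shows that $[\nabla,N]=sN$ for any nonzero section $s$ of
$\omega_C(D)$. An eigenvector of $s^{-1}[\nabla,-]$ would contradict
semistability, so $N=0$ there. Finally, the locus $N=0$ is open in an
affine bundle over an open substack of the irreducible stack of vector
bundles. This gives both irreducibility and the dimension.

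Several of these ideas are borrowed. Killing obstructions by Serre
duality is classical for Higgs bundles \cite{Nit,BR,Mar}, and Inaba
\cite{Ina} does so directly for parabolic connections. The plan of
finding a dense affine bundle is that of \cite{BD,BGL,Soi}. Lemma
\ref{lem:flag} is the observation behind the isotropy of the global
nilpotent cone, due to Laumon, Faltings and Ginzburg \cite{Lau,Fal,Gin}.
The passage from the stack to the space is the standard gerbe argument,
also used in \cite[\S5.1]{dCFH}. The step for which we know no precedent
is the eigenvector argument in Proposition \ref{prop:generic}. It proves
density without any dimension estimate, for all $t$ and in all
characteristics at once.

\section{The moduli stacks and spaces}

\subsection{Notation and conventions}

We keep $C\to B$, $D$, $n$ and $d$ as above. Coprimality is assumed only
where stated. We write $\omega:=\omega_{C/B}$ and $L:=\omega(D)$, so that
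$\ell$ is the fiberwise degree of $L$. Pull-backs of $\omega$, $D$ and
$L$ are denoted by the same letters.

\begin{defn}
Let $S$ be a $B$-scheme and let $t\in H^0(\cO_S)$. A
\emph{$t$-connection} on a vector bundle $\cF$ on $C_S$ is an
$\cO_S$-linear map $\nabla:\cF\to\cF\otimes L$ such that
$\nabla(fv)=f\nabla v+t\,v\otimes df$. Over an algebraically closed
field, it is \emph{semistable} if no nonzero $\nabla$-invariant subbundle
has larger slope than $\cF$. In general, it is semistable if this holds
on every geometric fiber.
\end{defn}

In a local frame, a $t$-connection is $t\,d+\Theta$, where $\Theta$ is an
arbitrary matrix of sections of $L$. For a subbundle
$\mathcal{G}\subset\cF$, the map
$\mathcal{G}\to(\cF/\mathcal{G})\otimes L$ induced by $\nabla$ is
$\cO$-linear. In particular, over a field, the saturation of an invariant
subsheaf is invariant.

\subsection{The Hodge, Higgs and de Rham moduli}

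\begin{notn}
We write $\cM\to\bA^1_B$ for the stack of semistable $t$-connections of
rank $n$ and degree $d$. It is algebraic and of finite type. The
quasiprojective schemes $\MHod$, $\MHig$ and $\MdR$ are the moduli spaces
attached by Geometric Invariant Theory to $\cM$ and to its restrictions
to $t=0$ and $t=1$; see \cite{Sim} and \cite[Thm.~1.1]{Lan21}. By their
construction, they are adequate moduli spaces of these three stacks in
the sense of \cite{Alp14}.
\end{notn}

\subsection{General facts}

Besides these constructions and the coherent cohomology of curves, we use
the following standard results.
\begin{enumerate}
\item[(F1)] A finite type morphism to a Noetherian scheme is smooth if it
has the lifting property for small extensions of Artin local rings
\cite[Tag 02HT]{Stacks}. The source may be an algebraic stack, as one
sees by passing to a smooth atlas.
\item[(F2)] An algebraic stack whose inertia is flat and locally of
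finite presentation is a gerbe over an algebraic space
\cite[Tag 06QJ]{Stacks}.
\item[(F3)] A $\Gm$-gerbe $\mathcal{X}\to X$ over an algebraic space is a
good, hence adequate, moduli space, since this can be checked fppf
locally on $X$ \cite[Prop.~4.7]{Alp13}. Adequate moduli spaces are
universal for maps to algebraic spaces, and hence unique
(\cite[Thm.~3.12]{AHR}, extending \cite[Thm.~7.2.1]{Alp14}).
\item[(F4)] Over an algebraically closed field, the stack $\Bun_{n,d}$ of
vector bundles of rank $n$ and degree $d$ on $C$ is smooth and
irreducible of dimension $n^2(g-1)$; see \cite[Prop.~4.1, Thm.~5.8]{Hof}.
\end{enumerate}
The irreducibility in (F4) is elementary. After a common large twist, any
two bundles are globally generated of positive degree. Each is then an
extension of a line bundle of that degree by $\cO^{n-1}$, and such
extensions are parametrized by a vector bundle over a component of the
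Picard scheme.

\section{Duality and deformations of $t$-connections}

\begin{context}\label{ctx:field}
Let $K$ be a field over $\bA^1_B$, and let $(\cF,\nabla)\in\cM(K)$. All
cohomology is taken on $C_K$. We set
\[
\cE:=\mathcal{E}nd(\cF),\qquad N=N(\cF):=H^0(\cE(-D)).
\]
We cover $C_K$ by two affine open sets $U$ and $V$ on which $\cF$ is
trivial. This is possible because a vector bundle is trivial on an affine
neighborhood of any finite set of points, such as $C_K\setminus U$.
Classes in $H^1$ are represented by sections over $W:=U\cap V$.
\end{context}

The commutator $[\nabla,u]=\nabla u-u\nabla$ is given in a local frame by
$t\,du+[\Theta,u]$. It maps $\cE$ to $\cE\otimes L$, and $\cE(-D)$ to
$\cE\otimes\omega$. It thus induces $K$-linear maps
\[
\Phi:H^1(\cE)\to H^1(\cE\otimes L),\qquad
\Psi:N\to H^0(\cE\otimes\omega).
\]

\subsection{Semistability and Serre duality}

The next two lemmas can be checked after a field extension, so in their
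proofs we take $K$ algebraically closed.

\begin{lemma}\label{lem:schur}\leavevmode
\begin{enumerate}[(a)]
\item If $u\in N$ satisfies $\Psi(u)=\sigma u$ for some
$\sigma\in H^0(L)$, then $u=0$.
\item If $n$ and $d$ are coprime, then every $u\in H^0(\cE)$ with
$[\nabla,u]=0$ is a scalar.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u\in H^0(\cE)$ be nonzero with $[\nabla,u]=\sigma u$, that is,
$(\nabla-\sigma)u=u\nabla$. Then $\ker u$ and $u(\cF)$ are
$\nabla$-invariant. By semistability, the quotient $u(\cF)$ has slope at
least $d/n$, while its saturation has slope at most $d/n$. Hence $u(\cF)$
is a nonzero subbundle of slope $d/n$. In particular $u$ vanishes at no
point. Since $D$ is nonempty, this proves (a). In the coprime case, such
a subbundle is all of $\cF$, so $u$ is invertible. To get (b), subtract
from $u$ one of its eigenvalues at a point.
\end{proof}

Serre duality and the trace give perfect pairings $\langle-,-\rangle$
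between $H^1(\cE\otimes L)$ and $N$, and between $H^1(\cE)$ and
$H^0(\cE\otimes\omega)$.

\begin{lemma}\label{lem:dual}
The transpose of $\Phi$ is $-\Psi$. Consequently, $\Phi$ is surjective
and $(\ker\Phi)^\perp=\Psi(N)$.
\end{lemma}

\begin{proof}
Let $\xi\in\Gamma(W,\cE)$ and $u\in N$. Since $\tr[\Theta,\xi u]=0$, we
have on $W$
\[
\tr([\nabla,\xi]\,u)+\tr(\xi\,[\nabla,u])=t\,d\tr(\xi u).
\]
The isomorphism $H^1(\omega)\cong K$ is the sum of the residues at the
points outside $U$, and exact forms have zero residues in every
characteristic. Thus
$\langle\Phi\xi,u\rangle+\langle\xi,\Psi u\rangle=0$. The rest is linear
algebra, as $\Psi$ is injective by Lemma \ref{lem:schur}(a) with
$\sigma=0$.
\end{proof}

\subsection{Infinitesimal lifting}

For $\xi\in H^1(\cE)$, let $\cF_\xi$ be the corresponding deformation of
$\cF$ over the dual numbers $K[\eps]$. It is obtained by gluing the
constant deformations over $U$ and $V$ by $1+\eps\xi$.

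\begin{lemma}\label{lem:lift}\leavevmode
\begin{enumerate}[(a)]
\item Let $A'\to A$ be a surjection of Artin local rings over $\bA^1_B$,
with residue field $K$ and kernel $(\eps)\cong K$. Every object of
$\cM(A)$ that reduces to $(\cF,\nabla)$ lifts to $\cM(A')$.
\item If $\xi\in\ker\Phi$, then $\nabla$ extends to a $t$-connection on
$\cF_\xi$, with the same $t\in K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The sets $U$, $V$, $W$ define affine open subschemes of $C_A$ and
$C_{A'}$. By Nakayama's lemma, the given bundle on $C_A$ is trivial on
$U$ and on $V$. Lift its two connection matrices and its transition
matrix to $A'$ in any way. We obtain $t$-connections $\nabla_U$ and
$\nabla_V$ on trivial bundles, and an isomorphism $\gamma$ of these
bundles over $W$. By flatness over $A'$,
\[
\nabla_U-\gamma\nabla_V\gamma^{-1}=\eps c
\quad\text{for a unique } c\in\Gamma(W,\cE\otimes L).
\]
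Take $\alpha\in\Gamma(U,\cE\otimes L)$, $\beta\in\Gamma(V,\cE\otimes L)$
and $\xi\in\Gamma(W,\cE)$. If we replace $\nabla_U$, $\nabla_V$, $\gamma$
by $\nabla_U+\eps\alpha$, $\nabla_V+\eps\beta$, $(1+\eps\xi)\gamma$, then
$c$ becomes
\begin{equation}\label{eq:defect}
c+\alpha-\beta+[\nabla,\xi].
\end{equation}
Since $\Phi$ is surjective, some choice of $\alpha,\beta,\xi$ makes
\eqref{eq:defect} zero. The local objects then glue to a lift. It is
semistable because its geometric fibers are unchanged.

(b) Take $A=K$ and $A'=K[\eps]$, and start from the constant lifts, for
which $c=0$. As $\Phi(\xi)=0$, there are $\alpha$ and $\beta$ making
\eqref{eq:defect} zero for the given $\xi$.
\end{proof}

\subsection{Deformations preserving a flag}

Every $u\in N$ is nilpotent. Indeed, the nonleading coefficients of its
characteristic polynomial are constants that vanish on $D$. The kernels
$\cF_i:=\ker(u^i)$ thus form a flag of subbundles of $\cF$, with
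$u(\cF_i)\subset\cF_{i-1}$.

\begin{lemma}\label{lem:flag}
If this flag extends to a flag of subbundles of $\cF_\xi$, then
$\langle\xi,su\rangle=0$ for every $s\in H^0(L)$.
\end{lemma}

\begin{proof}
Choose $U$ and $V$ so that $\cF$ has frames adapted to the flag on both.
Lift them to frames of $\cF_\xi$ adapted to the extended flag. The
transition matrix is block triangular, so $\xi$ has a representative in
$\Gamma(W,\cE)$ that preserves each $\cF_i$. For this representative,
$\xi u$ maps $\cF_i$ to $\cF_{i-1}$, and therefore $\tr(\xi u)=0$.
\end{proof}

\section{Smoothness and irreducibility}

\subsection{Reduction to the stack}

\begin{lemma}\label{lem:gerbe}
If $n$ and $d$ are coprime, then $\cM\to\MHod$ is a $\Gm$-gerbe, and the
restrictions of $\MHod$ to $t=0$ and $t=1$ are $\MHig$ and $\MdR$.
\end{lemma}

\begin{proof}
Let $(\cF,\nabla)\in\cM(S)$ with $S$ Noetherian, and let
$\cE=\mathcal{E}nd(\cF)$. We claim that every endomorphism $u$ commuting
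with $\nabla$ is a scalar.

Suppose first that $S=\Spec A$, with $A$ Artin local of residue field
$K$. As $\cE$ is $A$-flat, the functor on $A$-modules
\[
T(P):=\ker\bigl([\nabla,-]:H^0(\cE\otimes_AP)\to
H^0(\cE\otimes L\otimes_AP)\bigr)
\]
is left exact, and $T(K)=K$ by Lemma \ref{lem:schur}(b). Hence the length
of $T(A)$ is at most that of $A$, and the inclusion $A\subset T(A)$ is an
equality. For general $S$, the image of $u$ in the vector bundle
$\cE/\cO$ vanishes after every Artin local base change. It is thus zero
by Krull's intersection theorem, and $u\in H^0(\cO_{C_S})=H^0(\cO_S)$.

Since $\cM$ is of finite type over a Noetherian base, the claim shows
that its inertia is $\Gm$. By (F2), $\cM$ is a $\Gm$-gerbe over an
algebraic space, and by (F3) this space is $\MHod$. Gerbes are stable
under base change, so (F3) also identifies the restrictions to $t=0$ and
$t=1$.
\end{proof}

\begin{proof}[Proof that Theorem \ref{thm:stack} implies Theorem
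\ref{thm:main}]
A $\Gm$-gerbe is smooth of relative dimension $-1$, and it is a universal
homeomorphism. Hence $\tau_B$ is smooth, and its geometric fibers are
integral of dimension $n^2\ell+1$, unless $\ell\leq0$ and $n\nmid d$, in
which case they are empty. By coprimality, $n\nmid d$ means $n>1$. The
Higgs and de Rham statements follow by restriction to $t=0$ and $t=1$.

The composition $\MHod\to\bA^1_B\to B$ is smooth. Outside the empty case,
each of its geometric fibers maps to the affine line by a smooth, hence
open, surjection with irreducible fibers. It is therefore integral of
dimension $n^2\ell+2$.
\end{proof}

\subsection{Proof of the smoothness and nonemptiness assertions in
Theorem \ref{thm:stack}}

The morphism $\cM\to\bA^1_B$ is smooth by (F1) and Lemma
\ref{lem:lift}(a). The remaining assertions concern geometric fibers, so
we may work in the following situation.

\begin{context}
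From now on, $B=\Spec k$ with $k$ algebraically closed, and $\cM_t$ is
the fiber of $\cM$ over $t\in k$. If $\ell>0$, we fix a nonzero section
$s\in H^0(L)$. It exists because $h^0(L)=\ell+1-g=g-1+\deg D$ is then
positive, whether $g=0$ or $g\geq1$.
\end{context}

\begin{lemma}\label{lem:nonempty}\leavevmode
\begin{enumerate}[(a)]
\item If $\ell\leq0$, then every geometric point $(\cF,\nabla)$ of
$\cM_t$ has $\cF\cong\cO_{\mathbb{P}^1}(a)^{\oplus n}$ for some $a$. In
particular, $n\mid d$ and $N(\cF)=0$.
\item If $\ell>0$ or $n\mid d$, then $\cM_t$ is nonempty.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Here $C=\mathbb{P}^1$, so $\cF$ is a sum of line bundles. Let
$\mathcal{G}$ be the sum of those of largest degree. The linear map
$\mathcal{G}\to(\cF/\mathcal{G})\otimes L$ is zero for degree reasons. So
$\mathcal{G}$ is invariant, and semistability forces $\mathcal{G}=\cF$.

(b) The image of $\cM$ in $\bA^1_k$ is open by smoothness, and it is
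stable under scaling because we can rescale $\nabla$. It is thus enough
to treat $t=0$. If $n\mid d$, take the sum of $n$ copies of a line bundle
of degree $d/n$, with the zero Higgs field. If $\ell>0$, we use a chain
of line bundles of the familiar kind. Choose a zero $x$ of $s$, and set
\[
\cF:=\bigoplus_{i=1}^n\cO(a_ix),\qquad
a_i:=\lfloor id/n\rfloor-\lfloor(i-1)d/n\rfloor .
\]
As $a_{i+1}\leq a_i+1$, multiplication by $s$ gives maps
$\cO(a_{i+1}x)\to\cO(a_ix)\otimes L$ for $1\leq i<n$. They define a Higgs
field which is generically a single nilpotent Jordan block. Its only
invariant subbundles are therefore the sums of the first $i$ summands.
These have degree $\lfloor id/n\rfloor\leq id/n$, so the Higgs bundle is
semistable of degree $d$.
\end{proof}

\subsection{Proof of the irreducibility and dimension assertions in
Theorem \ref{thm:stack}}

\begin{prop}\label{prop:generic}
The open substack of $\cM_t$ on which $N(\cF)=0$ is dense.
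\end{prop}

\begin{proof}
Openness holds by semicontinuity. By Lemma \ref{lem:nonempty}(a), we may
assume $\ell>0$. Let $S$ be a connected component of a smooth atlas of
$\cM_t$. It is smooth over $k$, hence integral. Let $K$ be its function
field, and let $(\cF,\nabla)$ be the object over its generic point. In
the notation of Context \ref{ctx:field}, we must show that $N=0$.

Let $\xi\in\ker\Phi$. By Lemma \ref{lem:lift}(b), $\cF_\xi$ underlies a
$K[\eps]$-point of $\cM_t$ extending $(\cF,\nabla)$. Since $S\to\cM_t$ is
smooth, this point lifts to a $k$-morphism $\Spec K[\eps]\to S$ extending
the generic point. The local ring of $S$ at that point is $K$, so the
lift factors through a $k$-morphism
\[
\rho:\Spec K[\eps]\to\Spec K
\]
which is the identity modulo $\eps$. (It need not be a $K$-morphism.)
Thus $\cF_\xi\cong(\mathrm{id}_C\times\rho)^*\cF$ as deformations of
$\cF$. It follows that \emph{every} flag of subbundles of $\cF$ extends
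to $\cF_\xi$, by pull-back.

Lemma \ref{lem:flag} now gives $\langle\xi,su\rangle=0$ for all $u\in N$
and all $\xi\in\ker\Phi$. By Lemma \ref{lem:dual},
\[
sN\subset(\ker\Phi)^\perp=\Psi(N).
\]
Multiplication by $s$ is injective, so $\dim sN=\dim N\geq\dim\Psi(N)$,
and the inclusion is an equality. Hence $s^{-1}\Psi$ is an endomorphism
of the finite-dimensional $K$-vector space $N$. If $N\neq0$, then over
$\overline K$ it has an eigenvector, that is, an element $u\neq0$ with
$\Psi(u)=\lambda su$ for some $\lambda\in\overline K$. This contradicts
Lemma \ref{lem:schur}(a).
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:stack}]
Lemma \ref{lem:nonempty} determines when $\cM_t$ is empty. Assume that it
is not. Let $\Bun^\circ\subset\Bun_{n,d}$ be the open substack where
$N(\cF)=0$, or equivalently $H^1(\cE\otimes L)=0$. It is nonempty by
Proposition \ref{prop:generic}. Let $\mathcal{A}\to\Bun^\circ$ be the
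stack of all $t$-connections, semistable or not, on these bundles.

Consider a family $\cF$ in $\Bun^\circ$ over an affine scheme $S$ of
finite type. By cohomology and base change, $H^1(C_S,\cE\otimes L)=0$,
and the direct image of $\cE\otimes L$ on $S$ is a vector bundle whose
formation commutes with base change. Its rank is $n^2(\ell+1-g)$ by
Riemann--Roch. The sheaf of $t$-connections on $\cF$ is a torsor under
$\cE\otimes L$, so it has a global section. Such a section identifies
$\mathcal{A}\times_{\Bun^\circ}S$ with the total space of that vector
bundle.

Thus $\mathcal{A}$ is an affine bundle over $\Bun^\circ$. By (F4), it is
irreducible of dimension
\[
n^2(g-1)+n^2(\ell+1-g)=n^2\ell .
\]
The dense open substack of $\cM_t$ in Proposition \ref{prop:generic} is
the semistable locus of $\mathcal{A}$, which is open in $\mathcal{A}$.
Hence $\cM_t$ is irreducible of dimension $n^2\ell$.
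\end{proof}

\end{document}
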